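\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}[1][\it{Proof}]{\noindent\textbf{#1. } }{$\square$\par\medskip}

\begin{document}

\title{The noetherian problem for rings with no middle class is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A ring has no right middle class if every right module that is injective relative to some non-semisimple module is injective. The structure theorem of Er, L\'opez-Permouth and S\"okmez leaves open whether such a ring must be right noetherian. We prove that this question is independent of ZFC. If there is a ring with no right middle class that is not right noetherian, of any cardinality, then there is a rapid ultrafilter on the natural numbers. Hence the answer is positive in Laver's model. On the other hand, under the continuum hypothesis or Martin's axiom we construct a primitive von Neumann regular ring with no right middle class that is not noetherian. In the constructible universe the same ring has no right projective middle class. It follows that the question whether all rings with the latter property are right perfect is undecidable as well.
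\end{abstract}

\section{Introduction and preliminaries}

All rings in this paper are associative and have an identity element. The word module, used without qualification, means a unital right module. The \emph{injectivity domain} of a module $M$ consists of the modules $N$ such that all homomorphisms from submodules of $N$ to $M$ extend to $N$. It contains the semisimple modules and is closed under submodules, quotients and direct sums. Following Alahmadi, Alkan and L\'opez-Permouth \cite{alahmadi}, we call $M$ \emph{poor} if its injectivity domain contains only semisimple modules. A ring has \emph{no right middle class} if each of its modules is injective or poor. Projectivity domains, and rings with \emph{no right $p$-middle class}, are defined dually. The latter were introduced by Holston, L\'opez-Permouth and Orhan Erta\c s \cite{holston}.

L\'opez-Permouth and Simental \cite{simental} placed these notions in a wider setting by studying the lattice of all injectivity domains over a ring $R$, its \emph{$i$-profile}. Write $\sigma[M]$ for the class of modules subgenerated by $M$. They proved that $\sigma[M]$ is an injectivity domain whenever it contains the semisimple modules \cite[Theorem 2.9]{simental}. They also showed that a semisimple artinian direct factor does not affect the profile \cite[Proposition 2.3]{simental}. The rings with no right middle class are those whose profile has at most two elements, so they are the first case of the problem of describing a ring from its profile. The basic result about them is the following.

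\begin{theorem}[Er, L\'opez-Permouth and S\"okmez {\cite[Theorem 2]{er}}]\label{els}
A ring with no right middle class is isomorphic to $S\times T$, where $S$ is semisimple artinian and one of the following holds.
\begin{enumerate}
\item $T$ is zero or right artinian.
\item $T$ is Morita equivalent to a right PCI-domain.
\item $T$ is a right SI-ring and a right V-ring, its right socle is essential and homogeneous, and it has exactly one singular simple module up to isomorphism.
\end{enumerate}
\end{theorem}

Here a ring is right PCI, right SI or a right V-ring if, respectively, its proper cyclic modules, its singular modules or its simple modules are injective.

The right artinian rings with no right middle class were characterized in \cite[Corollary 2.14]{simental}, and Aydo\u gdu and Sara\c c \cite{aydogdu} determined their structure. Rings of the second type exist by the work of Cozzens \cite{cozzens}, and they are right noetherian by a theorem of Damiano \cite{damiano}. For rings of the third type there are criteria for having no right middle class; see \cite[Proposition 8]{er}, \cite[Proposition 3.1]{simental} and \cite[Theorems 3 and 4]{aydogdu}. These criteria do not tell us whether any non-noetherian ring satisfies them. To our knowledge, the following question has therefore remained open: \emph{is every ring with no right middle class right noetherian?}

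The answer involves some set theory, for which we refer to \cite{blass}. We identify $n\in\omega$ with $\{0,\dots,n-1\}$. A nonprincipal ultrafilter on $\omega$ is \emph{rapid} if for every strictly increasing $f:\omega\to\omega$ it has a member $A$ with $|A\cap f(n)|\leq n$ for all $n$. Miller \cite{miller} proved that there are no rapid ultrafilters in Laver's model of ZFC.

The cardinal $\mathfrak d$ is the least size of a family of functions $\omega\to\omega$ such that every function $\omega\to\omega$ is pointwise bounded by a member of the family. The cardinal $\mathfrak p$ is the pseudo-intersection number. We use it only through Bell's theorem \cite{bell}: \emph{given fewer than $\mathfrak p$ dense subsets of a $\sigma$-centered poset, there is a filter that meets them all}. A poset is $\sigma$-centered if it is a countable union of sets, in each of which any finitely many elements have a common lower bound in the poset. One has $\aleph_1\leq\mathfrak p\leq\mathfrak d\leq 2^{\aleph_0}$. The equality $\mathfrak p=\mathfrak d$ follows from the continuum hypothesis, and also from Martin's axiom.

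\begin{theorem}\label{main}
Each of the following statements implies the next.
\begin{enumerate}
\item $\mathfrak p=\mathfrak d$.
\item Over every countably infinite field there is a primitive, hereditary, von Neumann regular algebra that has no right middle class and is not noetherian on either side.
\item Some ring with no right middle class is not right noetherian.
\item There is a rapid ultrafilter on $\omega$.
\end{enumerate}
Consequently, if ZFC is consistent, it neither proves nor refutes that every ring with no right middle class is right noetherian.
\end{theorem}

In Section 2 we reduce the question to one about linear operators modulo operators of finite rank. We prove $(3)\Rightarrow(4)$ in Section 3 and $(1)\Rightarrow(2)$ in Section 4. Section 5 treats the projective analogue. The closest earlier independence result is Trlifaj's theorem that the existence of a non-perfect ring satisfying the dual Baer criterion is undecidable \cite{trlifaj1}. We use his method in Section 5. The arguments of Sections 3 and 4 are of a different kind.

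\section{The structure of non-noetherian rings without middle class}

Let $W$ be an infinite-dimensional right vector space over a division ring $D$. We write operators on the left. Let $\Fin(W)$ be the ideal of $\End_D(W)$ formed by the operators of finite rank, and put
\[
\C(W)=\End_D(W)/\Fin(W).
\]
The class of an operator $a$ is denoted by $\bar a$. It is invertible exactly when $a$ is \emph{Fredholm}, that is, when its kernel and cokernel are finite-dimensional. For $w\in W$ and $\varphi\in W^*=\Hom_D(W,D)$, we write $w\varphi$ for the operator $v\mapsto w\varphi(v)$.

\begin{definition}
For a subring $K$ of $\C(W)$, let $R_K$ be its inverse image in $\End_D(W)$. We say that $K$ is separating if for every subspace $U\leq W$ of infinite codimension there are $a_1,\dots,a_r\in R_K$ with $a_1^{-1}(U)\cap\dots\cap a_r^{-1}(U)=0$.
\end{definition}

A separating subring can exist only if $\dim W=\aleph_0$. Indeed, $W$ embeds in $(W/U)^r$, and we may take $U$ of countably infinite codimension.

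\begin{lemma}\label{basic}
Let $K$ be a semisimple artinian subring of $\C(W)$ and let $R=R_K$. Then $R$ is primitive and von Neumann regular. On either side, $\Fin(W)$ is a semisimple projective module, and $R$ is hereditary and not noetherian.
\end{lemma}
\begin{proof}
If $\varphi(w)=1$, then $e=w\varphi$ is idempotent, and $eR=wW^*$ and $Re=W\varphi$ are faithful simple modules. The ideal $\Fin(W)$ is the sum of the former and also of the latter. It is not finitely generated on either side, because finitely many of its elements have their images in a finite-dimensional subspace and have a nonzero common kernel. The ring $R$ is regular because $\Fin(W)$ and $K$ are \cite[Lemma 1.3]{goodearl}.

A right ideal $I$ has the form $gR+(I\cap\Fin(W))$, since its image in $K$ is principal. The module $gR$ is projective by regularity, and $I/gR$ is projective as a quotient of a semisimple projective module. So $I$ is projective. The argument for left ideals is the same.
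\end{proof}

The next result is a concrete form of the criterion in \cite[Proposition 8]{er}. We give a direct proof.

\begin{proposition}\label{criterion}
Let $K$ be a semisimple artinian subring of $\C(W)$ and let $R=R_K$. The following are equivalent.
\begin{enumerate}
\item $R$ has no right middle class.
\item $K$ is separating.
\item For every non-semisimple module $N$, the module $R_R$ embeds in a finite direct power of $N$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(1)\Rightarrow(2)$. Let $U$ have infinite codimension. Regard the projection $\pi:W\to W/U$ as an element of the $R$-module $\Hom_D(W,W/U)$. No nonzero element of this module is annihilated by $\Fin(W)$. A complement of $\pi\Fin(W)$ in $\pi R$ would be annihilated by $\Fin(W)$, and hence would be zero. Since $\pi$ has infinite rank, $\pi R$ is therefore not semisimple.

Let $S$ be the direct sum of one copy of each simple module. By \cite[Theorem 2.9]{simental}, $\sigma[\pi R\oplus S]$ is an injectivity domain, so it equals $\Mod\text{-}R$. As $R_R$ is cyclic and projective, it embeds in $(\pi R\oplus S)^r$ for some $r$. Let $(\pi a_i,s_i)_{i=1}^r$ be the image of $1$, and put $U_0=\bigcap_i a_i^{-1}(U)$. The right ideal $\sum_{w\in U_0}wW^*$ embeds in the cyclic semisimple module $(s_1,\dots,s_r)R$. So it has finite length, and $U_0$ is finite-dimensional. Choose $a_0\in\Fin(W)$ mapping $U_0$ injectively into a complement of $U$. Then $\bigcap_{i=0}^r a_i^{-1}(U)=0$.

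$(2)\Rightarrow(3)$. Choose $x\in N$ such that $xR$ is not semisimple, and consider the subspace
\[
U=\{w\in W: x\cdot(w\varphi)=0\text{ for all }\varphi\in W^*\}.
\]
Suppose that $U$ has finite codimension, and let $f$ be an idempotent operator with kernel $U$. Then $f\in\Fin(W)$ and $x(1-f)\Fin(W)=0$. So $xfR$ and $x(1-f)R$ are both semisimple, which is impossible. Thus $U$ has infinite codimension, and there are $a_1,\dots,a_r\in R$ with $\bigcap_i a_i^{-1}(U)=0$. If $a\in R$ and $xa_ia=0$ for all $i$, then $a_iaW\subseteq U$ for all $i$, so $a=0$. Hence $a\mapsto(xa_ia)_i$ embeds $R$ in $N^r$.

$(3)\Rightarrow(1)$. An injectivity domain that contains a non-semisimple module contains $R$. Now apply Baer's criterion.
\end{proof}

\begin{theorem}\label{structure}
The rings that have no right middle class and are not right noetherian are, up to isomorphism, exactly the rings $S\times R_K$, where $S$ is semisimple artinian, $W$ is a vector space of dimension $\aleph_0$ over a division ring, and $K$ is a separating simple artinian subring of $\C(W)$.
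\end{theorem}
\begin{proof}
The rings $S\times R_K$ have the stated properties by Lemma \ref{basic} and Proposition \ref{criterion}. Conversely, a ring with these properties has the form $S\times T$, where $T$ is as in Theorem \ref{els}(3), has no right middle class and is not right noetherian.

Being a right V-ring, $T$ has zero Jacobson radical. So a minimal right ideal has the form $eT$ with $e$ idempotent, and $\Soc(T_T)=TeT$ by homogeneity. Put $D=eTe$ and $W=Te$. The annihilator of ${}_TW$ meets $TeT$ in an ideal of square zero. This intersection is zero, and since $TeT$ is essential, so is the annihilator. We may thus regard $T$ as a subring of $\End_D(W)$.

Let $(w_i)$ be a basis of $W$. Every element of $TeT$ can be written as $\sum w_iv_i$ with $v_i\in eT$. The expression is unique, because $\sum w_iv_i=0$ implies $v_iW=0$ for all $i$. Given $\varphi\in W^*$, we therefore have a homomorphism $TeT\to eT$ that sends $\sum w_iv_i$ to $\sum\varphi(w_i)v_i$. Since $eT$ is injective, this is left multiplication by some $v\in eT$. Then $\varphi(w)=vw$ for all $w\in W$, so $w\varphi=wv\in TeT$. It follows that $TeT=\Fin(W)$.

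The space $W$ is infinite-dimensional because $T$ is not artinian. The $T$-module $K=T/TeT$ is singular, so all its submodules are injective and $K$ is a semisimple artinian ring. It is simple because $T$ has only one singular simple module. Finally $T=R_K$, and $K$ is separating by Proposition \ref{criterion}.
\end{proof}

The two-sided version of our question can now be settled without any set theory.

\begin{corollary}
A ring with no right middle class and no left middle class is noetherian on both sides.
\end{corollary}
\begin{proof}
By symmetry, it suffices to show that a ring $R=R_K$ as in Theorem \ref{structure} has a left middle class. Take $\xi\in W^{**}\setminus W$. Then $\Fin(W)\xi=W$, so the left module $R\xi$ has finite length. It is not semisimple, since no nonzero element of $W^{**}$ is annihilated by $\Fin(W)$. If $R$ had no left middle class, then, as in the proof of Proposition \ref{criterion}, ${}_RR$ would embed in $(R\xi\oplus S)^r$ with $S$ semisimple. It would then have finite length, contrary to Lemma \ref{basic}.
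\end{proof}

\section{Rings without middle class and rapid ultrafilters}

In this section $W$ has a basis $e_0,e_1,\dots$ over an arbitrary division ring, $K$ is a separating semisimple artinian subring of $\C(W)$, and $R=R_K$. Let $W_n$ be the span of $e_0,\dots,e_{n-1}$. A $q\times p$ matrix over $R$ acts as a linear map $W^p\to W^q$.

Because $K$ is separating, there are matrices whose kernels are very sparse. Because $K$ has finite length, these kernels are forced to intersect. The ultrafilter will come from these two facts.

\begin{definition}
A gauge is a nondecreasing unbounded function $h:\omega\to[0,\infty)$. A matrix $B$ over $R$ with $p$ columns is $h$-thin if $\dim(\ker B\cap W_n^p)\leq h(n)$ for all sufficiently large $n$.
\end{definition}

\begin{lemma}\label{thin1}
There is an integer $r\geq2$ such that, for every gauge $h$, some $(r-1)\times r$ matrix over $R$ is $h$-thin.
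\end{lemma}
\begin{proof}
We first allow $r$ to depend on $h$. Choose an infinite set $N\subseteq\omega$ with $|N\cap n|\leq\sqrt{h(n)}$ for all $n$, and let $U$ be the span of the $e_i$ with $i\notin N$. Since $K$ is separating, there is a column $a\in R^r$ such that $a:W\to W^r$ is injective and $aW\cap U^r=0$. Repeating an entry if necessary, we may assume $r\geq 2$. The space $aW\cap W_n^r$ embeds in $(W_n/(W_n\cap U))^r$, so
\[
\dim(aW\cap W_n^r)\leq r\sqrt{h(n)}.
\]

If $b\in R$ and $ab$ has finite rank, then so does $b$. Thus $\bar a:K\to K^r$ is a monomorphism of right $K$-modules. Since $K$ is semisimple artinian, it splits and its cokernel is isomorphic to $K^{r-1}$. Hence there are matrices $a'$, $B$ and $B'$ over $R$, of sizes $1\times r$, $(r-1)\times r$ and $r\times(r-1)$, such that $f=1-aa'-B'B$ has finite rank. Now $\ker B\cap\ker f\subseteq aW$, and therefore
\[
\dim(\ker B\cap W_n^r)\leq r\sqrt{h(n)}+\rank f .
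\]
So $B$ is $h$-thin.

Suppose that no single $r$ works for all gauges. For each $r\geq2$, choose a gauge $h_r$ for which it fails. Take $n_2<n_3<\cdots$ with $h_r(n_j)\geq j$ for $2\leq r\leq j$. Let $h$ equal $j$ on $[n_j,n_{j+1})$ and $0$ below $n_2$. Then $h$ is a gauge, and it is eventually bounded by each $h_r$. This contradicts the first part of the proof.
\end{proof}

Fix such an $r$. We next show that the number of columns can be increased while the number of rows stays the same.

\begin{lemma}\label{thin2}
For every $p\geq r$ and every gauge $h$, some $(r-1)\times p$ matrix over $R$ is $h$-thin.
\end{lemma}
\begin{proof}
The case $p=r$ is Lemma \ref{thin1}. Assume the result for $p$ and all gauges. The diagonal sum of an $(h/2)$-thin $(r-1)\times r$ matrix and an identity matrix is an $(h/2)$-thin $p\times(p+1)$ matrix $B_1$. Choose a strictly increasing $g:\omega\to\omega$ with $B_1W_n^{p+1}\subseteq W_{g(n)}^p$ for all $n$. Then choose a gauge $h'$ with $h'(g(n))=h(n)/2$, and an $h'$-thin $(r-1)\times p$ matrix $B_2$. For large $n$,
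\[
\dim(\ker B_2B_1\cap W_n^{p+1})\leq\dim(\ker B_1\cap W_n^{p+1})+\dim(\ker B_2\cap W_{g(n)}^p)\leq h(n).
\]
So $B_2B_1$ is $h$-thin.
\end{proof}

\begin{theorem}\label{rapid}
If some ring with no right middle class is not right noetherian, then there is a rapid ultrafilter on $\omega$.
\end{theorem}
\begin{proof}
By Theorem \ref{structure}, there are $W$ and $K$ as in this section. For each gauge $h$ and each $q\geq1$, choose a $\sqrt h$-thin $(r-1)\times qr$ matrix $B_{h,q}$. Put
\[
J_{h,q}=\{n\in\omega:\ \ker B_{h,q}\text{ contains a vector of }W_{n+1}^{qr}\setminus W_n^{qr}\}.
\]
Then $|J_{h,q}\cap n|\leq\dim(\ker B_{h,q}\cap W_n^{qr})$. So there is an $m_{h,q}\in\omega$ such that
\[
|J_{h,q}\cap n|\leq\sqrt{h(n)}\quad\text{and}\quad q\leq\sqrt{h(n)}\qquad\text{for all }n\geq m_{h,q}.
\]
Let $A_h=\bigcup_{q\geq1}(J_{h,q}\setminus m_{h,q})$. At most $\sqrt{h(n)}$ values of $q$ contribute to $A_h\cap n$, and each contributes at most $\sqrt{h(n)}$ elements. Hence
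\begin{equation}\label{sparse}
|A_h\cap n|\leq h(n)\qquad\text{for all }n.
\end{equation}

We claim that $A_{h_1}\cap\dots\cap A_{h_q}$ is infinite for any gauges $h_1,\dots,h_q$. Stack the matrices $B_{h_1,q},\dots,B_{h_q,q}$ to form a $q(r-1)\times qr$ matrix $B$. Comparing lengths shows that $\bar B:K^{qr}\to K^{q(r-1)}$ has a nonzero kernel. Thus there is a column $v\in R^{qr}$ of infinite rank such that $Bv$ has finite rank. The space $v(\ker Bv)$ is infinite-dimensional and lies in $\ker B$. Consequently $\ker B$ meets $W_{n+1}^{qr}\setminus W_n^{qr}$ for infinitely many $n$. Each such $n$ belongs to all the sets $J_{h_i,q}$, and the claim follows.

By the claim, some nonprincipal ultrafilter contains all the sets $A_h$. Given a strictly increasing $f:\omega\to\omega$, put $h(m)=\min\{n:m\leq f(n)\}$. Then (\ref{sparse}) gives $|A_h\cap f(n)|\leq n$ for all $n$. So the ultrafilter is rapid.
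\end{proof}

Together with Miller's theorem and Theorem \ref{els}, this has the following consequence. Note that a right noetherian ring of the third type in Theorem \ref{els} is right artinian, because it is semisimple modulo its socle.

\begin{corollary}
In Laver's model, every ring with no right middle class is right noetherian. It is then the product of a semisimple artinian ring and a ring that is zero, right artinian, or Morita equivalent to a right PCI-domain.
\end{corollary}

\section{A non-noetherian ring without middle class}

Let $F$ be a countably infinite field, and let $W$ be an $F$-space with basis $e_0,e_1,\dots$. We will build a separating division subalgebra of $\C(W)$ by adjoining one operator at a time. The difficulty is to remain inside a division ring at each step.

Let $K$ be a division $F$-subalgebra of $\C(W)$. Fix an $F$-linear lifting $k\mapsto\tilde k$ from $K$ to $\End_F(W)$ with $\tilde1=1$, and apply it to matrices entry by entry. The lifting commutes with multiplication by matrices over $F$. If $a$ and $b$ are matrices over $K$, then $\tilde a\tilde b-\widetilde{ab}$ has finite rank.

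Let $\Lambda=K*_FF[z]$ be the coproduct of $F$-algebras. We use the following theorem of Cohn \cite[Sections 4.5 and 5.4]{cohn}. The ring $\Lambda$ is a free ideal ring, and universally inverting all its full matrices yields a division ring $L\supseteq\Lambda$. In particular, \emph{a ring homomorphism from $\Lambda$ extends to $L$ provided that it inverts every square matrix over $\Lambda$ that is invertible over $L$}.

A \emph{pencil} of size $m$ is a pair $P=(c,d)$ of $m\times m$ matrices over $K$. It is \emph{full} if $c+dz$ is invertible over $L$. It is \emph{equivalent} to the pencils $(NcM^{-1},NdM^{-1})$ with $N\in GL_m(K)$ and $M\in GL_m(F)$. For a subspace $Y$ of the column space $F^m$, let $P[Y]$ be the right $K$-subspace of $K^m$ spanned by $cY+dY$. If $P$ is full, then
\begin{equation}\label{expand}
\dim_KP[Y]\geq\dim_FY,
\end{equation}
because $(c+dz)Y$ lies in the right $L$-span of $P[Y]$.

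\begin{definition}
A full pencil $P=(c,d)$ of size $m$ is irreducible if $d\neq0$ and the inequality (\ref{expand}) is strict whenever $0\neq Y\neq F^m$.
\end{definition}

Let $\mathcal R$ contain exactly one pencil from each equivalence class of irreducible pencils. For a subspace $X\leq W$ and a linear map $p:X\to W$, define
\[
P(p):X^m\to W^m,\qquad \xi\mapsto\tilde c\,\xi+\tilde d\,p\xi ,
\]
where $p$ acts on each coordinate.

\begin{lemma}\label{fredholm}
Let $t\in\End_F(W)$, and suppose that $P(t)$ is Fredholm for every $P\in\mathcal R$. Then $K$ and $\bar t$ lie in a division subalgebra of $\C(W)$ of cardinality $|K|$.
\end{lemma}
\begin{proof}
Let $\theta:\Lambda\to\C(W)$ be the identity on $K$ and send $z$ to $\bar t$. We show by induction on the size that $\theta$ inverts $c+dz$ for every full pencil $P=(c,d)$. This is clear if $d=0$, and it follows from the hypothesis if $P$ is irreducible. Otherwise, equality holds in (\ref{expand}) for some $Y$ with $0\neq Y\neq F^m$. Choosing bases adapted to $Y$ and $P[Y]$, we see that $P$ is equivalent to a block triangular pencil with two square diagonal blocks. These blocks are full, so the inductive hypothesis applies.

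We pass to arbitrary matrices by Higman's linearization. If an entry of a square matrix over $\Lambda$ is $f+gh$, enlarge the matrix by a diagonal entry $1$, and use elementary row and column operations to make the change
\[
\begin{pmatrix}f+gh&0\\0&1\end{pmatrix}\longmapsto\begin{pmatrix}f&g\\-h&1\end{pmatrix}.
\]
This does not affect invertibility under any homomorphism. Every element of $\Lambda$ is a sum of products of elements of $K\cup Kz$, so finitely many such steps lead to a matrix of the form $c+dz$. Thus $\theta$ inverts every square matrix that is invertible over $L$. It extends to $L$, and the image of $L$ is the required subalgebra.
\end{proof}

We need three properties of irreducible pencils. The last is a version of Schur's lemma for stable representations, as in \cite{king}.

\begin{lemma}\label{pencil}
Let $P=(c,d)$ be irreducible of size $m$. The map $(c\ \ d):K^{2m}\to K^m$ is onto. Choose $a,b\in M_m(K)$ such that the columns of $\binom ab$ form a basis of its kernel. Then the following hold.
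\begin{enumerate}
\item The columns of $d$ are linearly independent over $F$.
\item The rows of $a$ are linearly independent over $F$.
\item Let $P'=(c',d')$ be irreducible of size $m'$, and let $M$ be a nonzero $m'\times m$ matrix over $F$ with $c'Ma+d'Mb=0$. Then $m'=m$, the matrix $M$ is invertible, and there is $N\in GL_m(K)$ with $c'M=Nc$ and $d'M=Nd$.
\end{enumerate}
\end{lemma}
\begin{proof}
Surjectivity is (\ref{expand}) for $Y=F^m$.

(1) If $d\lambda=0$ for a nonzero $\lambda\in F^m$, then $\dim P[F\lambda]\leq1$. Hence $F\lambda=F^m$ and $d=0$, a contradiction.

(2) Suppose that $\lambda a=0$ for a nonzero row $\lambda$ over $F$. Then $(\lambda\ \ 0)$ vanishes on the kernel of $(c\ \ d)$, so there is a nonzero row $\nu$ over $K$ with $\nu c=\lambda$ and $\nu d=0$. The space $Y=\ker\lambda$ has dimension $m-1$, and $P[Y]\subseteq\ker\nu$. Irreducibility forces $Y=0$. So $m=1$ and $d=0$, a contradiction.

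(3) The map $(c'M\ \ d'M)$ vanishes on the kernel of $(c\ \ d)$. So there is an $m'\times m$ matrix $N$ over $K$ with $c'M=Nc$ and $d'M=Nd$. Its image is $P'[MF^m]$, and it annihilates $P[\ker M]$. By (\ref{expand}),
\[
\rank M\leq\dim P'[MF^m]=\rank N\leq m-\dim P[\ker M]\leq m-\dim\ker M=\rank M.
\]
Equality holds throughout. Since $M\neq0$ and both pencils are irreducible, $\ker M=0$ and $MF^m=F^{m'}$. So $M$ and $N$ are invertible.
\end{proof}

For $P\in\mathcal R$, consider the pairs $(M,N)\in M_m(F)\times M_m(K)$ with $cM=Nc$ and $dM=Nd$. They form a finite-dimensional $F$-space, because $M$ determines $N$. The operators $\tilde cM-\tilde N\tilde c$ and $\tilde dM-\tilde N\tilde d$ have finite rank and depend linearly on $(M,N)$. So the sum $Z_P$ of all their images is a finite-dimensional subspace of $W^m$. For every such pair and every linear map $p:X\to W$, we have
\begin{equation}\label{error}
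P(p)M\xi\equiv\tilde NP(p)\xi\pmod{Z_P}\qquad(\xi\in X^m).
\end{equation}
It is important that $Z_P$ does not depend on $p$.

Give $W$ the discrete topology and $\End_F(W)$ the topology of pointwise convergence. Let $\Pi$ be a nonempty compact set of surjective operators on $W$. The next lemma supplies vectors in general position with respect to all of $\Pi$. For a single operator it is Amitsur's lemma on locally linearly dependent operators \cite{amitsur}; see also \cite{bresar}.

\begin{lemma}\label{generic}
Let $W'\leq W^l$ have finite codimension, let $E$ be a finite-dimensional $F$-space of rows of length $l$ over $K$, and let $Z\leq W$ be finite-dimensional. Then there is $u\in W'$ such that
\[
\pi(\tilde\rho u)\notin\pi(Z)\qquad\text{for all }\pi\in\Pi\text{ and all nonzero }\rho\in E.
\]
In particular, $\tilde\rho u\notin Z$ for all nonzero $\rho\in E$.
\end{lemma}
\begin{proof}
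Say that $u$ \emph{suits} $\pi$ if the condition holds for this $\pi$. Fix $\pi$, and let $f_\rho:W'\to W/\pi(Z)$ be the map induced by $\pi\tilde\rho$. If $\rho\neq0$, then some entry of $\tilde\rho$ is Fredholm, so $f_\rho$ has infinite rank.

Choose $u\in W'$ for which the space $\{f_\rho(u):\rho\in E\}$ has the largest possible dimension, and let $f_{\rho_1}(u),\dots,f_{\rho_s}(u)$ be a basis of it. Suppose that $f_\rho(u)=0$ for some $\rho\neq0$. Take $v\in W'$ with $f_\rho(v)$ outside this space. The vectors
\[
f_{\rho_1}(u+\lambda v),\ \dots,\ f_{\rho_s}(u+\lambda v),\ f_\rho(v)
\]
are independent for $\lambda=0$. A suitable minor is a nonzero polynomial in $\lambda$, so they are independent for all but finitely many $\lambda\in F$. Since $f_\rho(u+\lambda v)=\lambda f_\rho(v)$ and $F$ is infinite, this contradicts the choice of $u$. Hence $u$ suits $\pi$.

Whether $u$ suits $\pi$ depends only on the restriction of $\pi$ to the finite-dimensional space $Z+\tilde Eu$. So it is an open condition on $\pi$. By compactness, some finite-dimensional $Y\leq W'$ contains a suitable vector for each $\pi\in\Pi$. Also by compactness, the members of $\Pi$ have only finitely many restrictions to the span of $Z$ and $\tilde EY$. We thus have finitely many conditions on $u\in Y$, each of which can be met. Each says that certain vectors depending linearly on $u$ are independent. If it holds at a point, it therefore holds at all but finitely many points of any affine line through that point. Joining two points by a line and using induction, we find a vector that meets all the conditions.
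\end{proof}

We can now carry out the extension step. The poset in the proof is a linear analogue of the one that Zhang \cite{zhang} used to enlarge cofinitary permutation groups.

\begin{proposition}\label{step}
Suppose that $|K|<\mathfrak p$. Then there is $t\in\End_F(W)$ such that $K$ and $\bar t$ lie in a division subalgebra of $\C(W)$ of cardinality $|K|$, and
\[
\ker\pi\cap t^{-1}(\ker\pi)=0\qquad\text{for all }\pi\in\Pi.
\]
\end{proposition}
\begin{proof}
A \emph{condition} is a pair $(p,\Sigma)$, where $\Sigma$ is a finite subset of $\mathcal R$ and $p:X\to W$ is a linear map on a finite-dimensional subspace $X\leq W$ such that
\begin{equation}\label{detect}
x\in X,\quad\pi\in\Pi,\quad\pi x=\pi px=0\quad\Longrightarrow\quad x=0.
\end{equation}
Put $(p',\Sigma')\leq(p,\Sigma)$ if $p'$ extends $p$, $\Sigma'\supseteq\Sigma$, and $\ker P(p')=\ker P(p)$ for all $P\in\Sigma$. There are countably many possible maps $p$, and finitely many conditions with the same $p$ have a common lower bound. So this poset is $\sigma$-centered. We show that each of the following requirements defines a dense set.
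\begin{itemize}
\item[(a)] $P\in\Sigma$, for a given $P\in\mathcal R$.
\item[(b)] $x\in X$, for a given $x\in W$.
\item[(c)] $y\in\im P(p)+Z_P$, for a given $P=(c,d)\in\mathcal R$ of size $m$ and a given $y\in\tilde cW^m+\tilde dW^m$.
\end{itemize}
For (a) this is clear. For the other two, fix a condition $(p,\Sigma)$ that does not meet the requirement. Below, $P'=(c',d')$ ranges over $\Sigma$, and $m'$ denotes its size.

\medskip\noindent\textbf{Requirement (b).} Let $E\subseteq K$ be the $F$-span of $1$ and the entries of the matrices $d'$. Let $Z$ be spanned by $pX$ and the coordinates of the vectors in the spaces $\tilde c'(X+Fx)^{m'}+\tilde d'(pX)^{m'}$. Take $u\in W$ as in Lemma \ref{generic}, and extend $p$ to $X+Fx$ by $p'x=u$.

If $\pi p'(x_0+\lambda x)=0$ with $x_0\in X$ and $\lambda\in F$, then $\lambda\pi u\in\pi(Z)$, so $\lambda=0$. Hence $p'$ inherits (\ref{detect}) from $p$. Next suppose that $P'(p')(\xi_0+\lambda x)=0$, where $\xi_0\in X^{m'}$ and $\lambda\in F^{m'}$. Then $\widetilde{d'\lambda}\,u\in Z^{m'}$. The entries of $d'\lambda$ lie in $E$, so $d'\lambda=0$, and $\lambda=0$ by Lemma \ref{pencil}(1). Thus $(p',\Sigma)\leq(p,\Sigma)$.

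\medskip\noindent\textbf{Requirement (c).} Write $y=\tilde c\xi^0+\tilde d\eta^0$, and choose $a$ and $b$ for $P$ as in Lemma \ref{pencil}. Since $ca+db=0$, the space $W'=\ker(\tilde c\tilde a+\tilde d\tilde b)$ has finite codimension in $W^m$. For $P'\in\Sigma$ and an $m'\times m$ matrix $M$ over $F$, put
\[
H(P',M)=c'Ma+d'Mb.
\]
Let $E$ be the $F$-span of the rows of $a$ and of all the matrices $H(P',M)$. Let $Z$ be spanned by $X$, the coordinates of $\xi^0$, and the coordinates of the vectors in
\[
\im P'(p),\qquad F(\tilde c'M\xi^0+\tilde d'M\eta^0),\qquad\im\bigl(\tilde c'M\tilde a+\tilde d'M\tilde b-\widetilde{H(P',M)}\bigr)
\]
for all $P'$ and $M$. These expressions are linear in $M$, so $E$ and $Z$ are finite-dimensional. Take $u\in W'$ as in Lemma \ref{generic}, and put
\[
\xi=\xi^0+\tilde au,\qquad\eta=\eta^0+\tilde bu.
\]
Then $\tilde c\xi+\tilde d\eta=y$. If $\lambda$ is a nonzero row over $F$, then $\lambda a$ is a nonzero element of $E$ by Lemma \ref{pencil}(2). Hence
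\begin{equation}\label{new}
\pi(\lambda\xi)\notin\pi(X)\qquad\text{for all }\pi\in\Pi.
\end{equation}
In particular, the coordinates $\xi_1,\dots,\xi_m$ of $\xi$ are independent modulo $X$. We can therefore extend $p$ to $X+\sum_iF\xi_i$ by $p'\xi_i=\eta_i$. Then $P(p')\xi=y$, and by (\ref{new}) the map $p'$ inherits (\ref{detect}) from $p$.

It remains to check that the kernels have not grown. Let $P'\in\Sigma$ and $\zeta\in\ker P'(p')$. Write $\zeta=\zeta_0+M\xi$, with $\zeta_0\in X^{m'}$ and $M$ a matrix over $F$. By the choice of $Z$,
\[
0=P'(p)\zeta_0+\tilde c'M\xi+\tilde d'M\eta\equiv\widetilde{H(P',M)}\,u\pmod{Z^{m'}}.
\]
The rows of $H(P',M)$ lie in $E$, so $H(P',M)=0$. Suppose that $M\neq0$. By Lemma \ref{pencil}(3), $P'$ is equivalent to $P$, and hence equal to $P$. Moreover, $M$ is invertible, and $cM=Nc$ and $dM=Nd$ for some invertible $N$. Applying (\ref{error}) to $p'$ and the pair $(M^{-1},N^{-1})$, we get
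\[
P(p)M^{-1}\zeta_0+y=P(p')M^{-1}\zeta\in Z_P.
\]
This says that $(p,\Sigma)$ already meets the requirement, contrary to our assumption. So $M=0$ and $\zeta\in\ker P'(p)$. Thus $(p',\Sigma)\leq(p,\Sigma)$.

\medskip
There are at most $|K|<\mathfrak p$ requirements. By Bell's theorem, some filter meets all these dense sets. Let $t$ be the union of the maps that occur in it. By (b), $t$ is defined on all of $W$, and by (\ref{detect}), $\ker\pi\cap t^{-1}(\ker\pi)=0$ for all $\pi\in\Pi$.

Let $P=(c,d)\in\mathcal R$. By (a), the filter contains a condition $(p,\Sigma)$ with $P\in\Sigma$. Every finite subset of $W$ lies in the domain of a condition in the filter below $(p,\Sigma)$. So $\ker P(t)=\ker P(p)$, which is finite-dimensional. By (c), $\im P(t)+Z_P$ contains $\tilde cW^m+\tilde dW^m$. This space has finite codimension, because $(c\ \ d)$ has a right inverse over $K$. Hence $P(t)$ is Fredholm, and Lemma \ref{fredholm} completes the proof.
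\end{proof}

\begin{theorem}\label{example}
Assume $\mathfrak p=\mathfrak d$. Then $\C(W)$ has a separating division $F$-subalgebra $K$. The algebra $R_K$ is primitive, hereditary and von Neumann regular. It has no right middle class and is not noetherian on either side.
\end{theorem}
\begin{proof}
Enumerate $W=\{v_0,v_1,\dots\}$. Let $(f_\alpha)_{\alpha<\mathfrak d}$ be a family as in the definition of $\mathfrak d$, and put $\Phi_{\alpha,n}=\{v_i:i\leq f_\alpha(n)\}$. Let $\Pi_\alpha$ consist of the identity and of all operators $\pi$ such that
\[
\pi e_n\in\Phi_{\alpha,n}\quad\text{and}\quad e_n\in\pi(\Phi_{\alpha,n})\qquad\text{for all }n.
\]
These conditions define a closed subset of $\prod_n\Phi_{\alpha,n}$. So $\Pi_\alpha$ is a compact set of surjective operators. Every surjective operator belongs to some $\Pi_\alpha$.

We define a chain $(K_\alpha)_{\alpha<\mathfrak d}$ of division subalgebras of $\C(W)$ with $|K_\alpha|\leq|\alpha|+\aleph_0<\mathfrak p$. Start with $K_0=F$, and take unions at limit ordinals. Proposition \ref{step}, applied to $K_\alpha$ and $\Pi_\alpha$, gives an operator $t_\alpha$ and a division subalgebra $K_{\alpha+1}$ that contains $K_\alpha$ and $\bar t_\alpha$. Let $K$ be the union of the chain.

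A subspace $U$ of infinite codimension is the kernel of a surjective operator, which lies in some $\Pi_\alpha$. Then $U\cap t_\alpha^{-1}(U)=0$. So $K$ is separating. The remaining assertions follow from Lemma \ref{basic} and Proposition \ref{criterion}.
\end{proof}

Theorems \ref{rapid} and \ref{example} prove Theorem \ref{main}. Note that both answers to the noetherian problem are consistent with $2^{\aleph_0}=\aleph_2$, since this equality holds in Laver's model and is consistent with Martin's axiom. We do not know whether a rapid ultrafilter alone is enough to produce a non-noetherian ring with no right middle class.

\section{Rings without projective middle class}

It is shown in \cite[Section 4]{simental} that a right perfect ring with no right middle class has no right $p$-middle class. The ring of Theorem \ref{example} is regular and not semisimple, so it is not perfect on either side. Under the axiom of constructibility $V=L$, it nevertheless satisfies the same conclusion. This axiom implies the generalized continuum hypothesis GCH, so Theorem \ref{example} applies.

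Proposition \ref{criterion}(3) reduces the matter to the dual Baer criterion. Trlifaj established that criterion under $V=L$ for certain regular rings with artinian primitive factors \cite{trlifaj1,trlifaj2}. Our ring is not of that kind, but the argument of \cite{trlifaj1} adapts to it, as we now check.

\begin{theorem}\label{projective}
Assume $V=L$. Then the ring $R=R_K$ of Theorem \ref{example} has no right $p$-middle class.
\end{theorem}
\begin{proof}
Projectivity domains are closed under submodules and finite direct sums. By Proposition \ref{criterion}(3), a module that is projective relative to a non-semisimple module is therefore $R$-projective. It then belongs to the class $\mathcal L$ of modules $M$ such that every homomorphism $M\to K$ lifts to $R$. We show that every $M\in\mathcal L$ is projective.

The $R$-module $K$ is injective. Indeed, a homomorphism from a right ideal $I$ to $K$ vanishes on $I\Fin(W)=I\cap\Fin(W)$. So it comes from a map on a right ideal of $K$, and it extends to $R$. It follows that $\mathcal L$ is closed under submodules. We argue by induction on the least number $\kappa$ of generators of $M$.

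Suppose that $\kappa$ is finite. Then $M/M\Fin(W)\cong K^n$ for some $n$, and the projection lifts to $g:M\to R^n$. The image of $g$ is projective because $R$ is hereditary. Its kernel lies in $M\Fin(W)$, which is semisimple and projective. So $M$ is projective. If $\kappa=\aleph_0$, then $M$ is the union of a chain of finitely generated projective modules. Each is a direct summand of the next by regularity \cite[Theorem 1.11]{goodearl}, so $M$ is projective.

Suppose that $\kappa$ is singular. Then $\kappa>|R|=\aleph_1$, and all submodules of $M$ with fewer than $\kappa$ generators are projective. By Shelah's singular compactness theorem \cite[Section IV.3]{eklof}, these two facts imply that $M$ is projective.

Finally, let $\kappa$ be regular and uncountable. Enumerate a generating set $G$ in order type $\kappa$. Write $G$ as the union of a continuous chain of proper initial segments $G_\alpha$ ($\alpha<\kappa$) with $G_0=\emptyset$, and let $M_\alpha$ be the submodule generated by $G_\alpha$. Passing to a subchain, we may assume that $M_{\alpha+1}/M_\alpha\notin\mathcal L$ whenever $M_\beta/M_\alpha\notin\mathcal L$ for some $\beta>\alpha$. Let $E$ be the set of $\alpha$ with $M_{\alpha+1}/M_\alpha\notin\mathcal L$. If $E$ is not stationary, take a closed unbounded set disjoint from it. The corresponding subchain has a projective first term and projective successive quotients, by the inductive hypothesis. So $M$ is projective.

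Suppose that $E$ is stationary. Since $|R|\leq\kappa$, Jensen's principle $\diamondsuit_\kappa(E)$ provides maps $c_\alpha:G_\alpha\to R$ such that every map $G\to R$ restricts to $c_\alpha$ for some $\alpha\in E$. We construct a continuous chain of homomorphisms $f_\alpha:M_\alpha\to K$. Given $f_\alpha$, extend it to $f':M_{\alpha+1}\to K$ by injectivity. If $\alpha\notin E$, put $f_{\alpha+1}=f'$. If $\alpha\in E$, choose $\varphi:M_{\alpha+1}/M_\alpha\to K$ that does not lift to $R$, and regard it as a map on $M_{\alpha+1}$. The maps $f'$ and $f'+\varphi$ cannot both have liftings that extend $c_\alpha$, for the difference would give a lifting of $\varphi$. Let $f_{\alpha+1}$ be one of the two that has no such lifting. Then $\bigcup_\alpha f_\alpha:M\to K$ does not lift to $R$, which contradicts $M\in\mathcal L$.
\end{proof}

\begin{corollary}
If ZFC is consistent, then the statement that every ring with no right $p$-middle class is right perfect is independent of ZFC + GCH.
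\end{corollary}
\begin{proof}
The statement fails under $V=L$ by Theorem \ref{projective}. On the other hand, Shelah's uniformization principle is consistent with ZFC + GCH. By a theorem of Trlifaj, it implies that every ring $R$ that is not right perfect has an $R$-projective module that is not projective; see \cite[Section 2]{trlifaj2}. Since $R_R$ is not semisimple, such a ring has a right $p$-middle class.
\end{proof}

\end{document}
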